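# Robust learning over arbitrary classes, without assumptions on the design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study least-squares learning over an arbitrary class of functions, when the output has only a bounded conditional second moment and the dataset contains outliers. Nothing is assumed on the distribution of the inputs. We construct a minmax estimator whose excess risk is, with probability $1-\delta$, at most of order
$$(\text{complexity}+\log(1/\delta)+\text{number of outliers})/N.$$
The complexity is an offset Rademacher average, computed with random signs and the empirical norm. No small-ball constant, quadratic fixed point or heavy-tailed multiplier appears. The estimator is tuned neither to $\delta$ nor to the number of outliers.

This follows from a general reduction: every leave-one-out bound for bounded outputs yields a robust oracle inequality with the same rate and leading constant one. For well-specified bounded classes, the same method determines the robust minimax rate and the largest breakdown number in terms of the Gaussian minimax rate. The outliers may depend on all earlier data. We prove that the oracle inequality is false if they may also depend on later data.

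## 1 Introduction

Heavy tails and corrupted records both defeat least squares, and a theory of robust learning should say how much accuracy is necessarily lost to them. Lecué and Lerasle [LL20] made this precise with two statistical questions. Over which distributions can the accuracy of the Gaussian model be attained? And how many outliers can an estimator receive before losing that accuracy? They call this quantity the *breakdown number*. For their minmax median-of-means estimators, they prove that it is at least of order $N$ times the rate, provided that the class is convex and satisfies a small-ball condition.

This paper addresses both questions for general classes and arbitrary inputs.

### 1.1 Robustness in regression: state of the art

**Conditions on the design.** Tournaments [LM20], minmax median-of-means [LL20] and trimmed means [OR25] all require a small-ball or norm-equivalence condition. The procedure of [Men19] requires uniform integrability. The constants in such conditions can grow with the dimension, even for histograms and wavelets [Sau18]. The resulting rates involve a quadratic process and a multiplier process built from the actual noise. With heavy tails, the latter can be polynomially larger than its Gaussian counterpart [HW19].

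**Results without such conditions.** For bounded classes and bounded outputs, local and offset Rademacher complexities control the excess risk [BBM05, LRS15, KRV24]. For heavy tails, the closest work is that of Mourtada, Vaškevičius and Zhivotovskiy [MVZ22]. They treat linear and finite classes under $\mathbb E[Y^2|X]\le m^2$, and show that no uniform guarantee is possible without a condition of this kind. Li and Neykov [LN26] find the robust minimax rate of well-specified star-shaped classes when the $L_2$ norm of the design is known up to constants.

**Leave-one-out bounds.** These control the expected risk under any design; see [FW02] for linear regression. Optimal conversions to high probability are known for realizable problems with bounded losses [ACSZ23] and for agnostic binary classification [MQZ26]. The general agnostic conversion of [DKY25] adds a term of order at least $N^{-1/2}$, so it loses fast rates. The fast-rate conversions of [HZC23] start from online regret, which typically contains an extra logarithm.

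### 1.2 Contributions

* Theorem 1 is an exact oracle inequality for every class, convex or not and bounded or not. It has the form known for bounded problems, although the outputs are heavy-tailed and the data are corrupted.
* Theorem 2 obtains such an inequality from any leave-one-out bound for bounded outputs.
* Theorem 3 identifies the robust minimax rate of well-specified bounded classes with unknown design. It is the Gaussian rate plus $(\log(1/\delta)+k)/N$, where $k$ is the number of outliers.
* Theorem 4 shows that our one restriction on the outliers cannot be removed from Theorem 1.

The estimator builds a very large dictionary by running a leave-one-out rule on random subsamples with randomly perturbed outputs. It then aggregates the dictionary on new data. Aggregation can compete with predictors of prior probability $e^{-K}$ at a price $K/N$, so it suffices that a lucky perturbation has this probability. Three facts give this.

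1. Outliers, and points where the oracle is large, can be masked at a constant cost each.
2. After conditioning on any event of probability $\delta$, the outputs can be corrected so that they have exactly the right conditional means. The total cost is $O(\log(1/\delta))$.
3. The multilinear extension of a rule for binary outputs does at least as well on the corrected outputs as on binary ones.

Several ingredients are borrowed. Conditioning on the bad event is Marton's method [Mar86]. Subsamples that avoid a small set appear in stable compression [BHMZ20]. Fact 3 is a Lindeberg replacement, as in [MOO10]. The aggregation step combines the truncated minmax tests of [AC11] with the midpoints of [Aud07, DRZ12]. The shift of the outputs in Section 4.4 is related to the shifted losses of [HZC23].

The results have limits. The estimator takes exponential time, so the computational question of [LL20] is not addressed, and $m$ must be known. Under their small-ball condition, the theorems of [LL20] also cover unbounded regression functions, non-identically distributed data and outliers that depend on the whole sample, and their bounds scale with the noise level.

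Section 2 defines the estimator, Section 3 states the results and Section 4 proves the upper bounds. Appendix A gives examples and Appendix B proves the lower bounds.

## 2 Setting

Let $(X,Y)\sim P$ take values in $\mathcal X\times\mathbb R$, and let $Z_i=(X_i,Y_i)$, $i\in[N]$, be independent copies. The statistician observes a corrupted version $(X_i',Y_i')_{i\in[N]}$. Write
$$\eta(x)=\mathbb E[Y|X=x],\qquad \ell_f(x,y)=(y-f(x))^2,\qquad R(f)=P\ell_f,$$
and let $\|\cdot\|$ be the norm of $L_2(P_X)$. Then $R(g)-R(f)=\|g-\eta\|^2-\|f-\eta\|^2$.

The projection of $t$ on $[-a,a]$ is $[t]_a$. The letter $C$ denotes absolute constants. Classes of functions are assumed to have an enumerated countable subclass that is dense for pointwise convergence. We use repeatedly the inequality
$$\int h\,d\nu\le \mathrm{KL}(\nu|\mu)+\log\int e^h\,d\mu.\tag{1}$$

The estimator is defined for $m=1$. In general, divide the outputs and the functions by $m$. Put $n=\lfloor N/3\rfloor$. We assume $n\ge1$, since otherwise the upper bounds hold for $\hat f=0$.

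### 2.1 Leave-one-out rules

A *rule* $A$ is a measurable map from finite labelled samples to functions on $\mathcal X$ that does not depend on the order of the sample. Given $(x_i,y_i)_{i\in I}$, we write $A_i$ for the value at $x_i$ of the function trained on $I\setminus\{i\}$.

A *binary rule* $G$ accepts labels in $\{-2,2\}$ and returns functions with values in $[-3,3]$. Its multilinear extension to real labels is
$$\bar G\big((x_j,y_j)_{j\in J}\big)=\sum_{b\in\{-2,2\}^J}G\big((x_j,b_j)_{j\in J}\big)\prod_{j\in J}\Big(\frac12+\frac{b_jy_j}8\Big).$$
It is affine in each $y_j$ and coincides with $G$ on binary labels.

### 2.2 The dictionary

Fix a binary rule $G$. Let $Q$ be the uniform distribution on the finite set of all $\omega=(\pi,\xi,\chi,s)$, where $\pi$ is a permutation of $[2n]$, $\xi\in\{0,1\}^{2n}$, $\chi\in\{0,1\}^n$ and $s\in\{-1,1\}^n$. Define
$$f_\omega=\Big[\bar G\Big(\big(X'_{\pi(j)},\,2\chi_jY'_{\pi(j)}+s_j\big)_{j\le n,\ \xi_j=1}\Big)\Big]_1 .$$
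We say that $\omega$ *masks* a set $O\subset[2n]$ if $\xi_j=0$ whenever $\pi(j)\in O$.

### 2.3 Minimaximization of truncated tests

For functions $g,h,h'$, let
$$u_{g,h,h'}=\ell_{(h+h')/2}-\ell_{(g+h')/2},\qquad T(g,h,h')=\sum_{i=2n+1}^{3n}\Big[\frac{u_{g,h,h'}(X_i',Y_i')}{16}\Big]_1 .$$
For distributions $\sigma,\rho$ of $\omega$, let $T(\sigma,\rho)$ be the mean of $T(g,h,h')$ when $g,h,h'$ are drawn independently from the dictionary according to $\sigma,\rho,\rho$ respectively.

**Definition 1.** The estimator built on $G$ is $\hat f=\sum_\omega\hat\rho(\omega)f_\omega$, where
$$\hat\rho\in\operatorname*{argmin}_\rho\ \max_\sigma\ \big\{T(\sigma,\rho)+2\mathrm{KL}(\rho|Q)-2\mathrm{KL}(\sigma|Q)\big\}.$$

## 3 Assumptions and main results

### 3.1 Assumptions

**Assumption 1.** $\mathbb E[Y^2|X]\le m^2$ almost surely.

**Assumption 2.** At most $k$ observations differ from the corresponding $Z_i$. For each $j$, the first $j$ observations are independent of $(Z_i)_{i>j}$.

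Thus both inputs and outputs can be corrupted. The adversary may know $P$ and the estimator, and may inspect $Z_1,\dots,Z_i$ before choosing the $i$-th observation. Arbitrary outliers that are independent of the informative data are a special case.

### 3.2 Complexity measure

**Definition 2.** Let $c_0=2^{-12}$ and let $(\epsilon_i)$ be independent Rademacher variables. For $f\in F$ and $x\in\mathcal X^N$, set
$$\mathfrak R_f(x)=\max_{I\subset[N]}\mathbb E\sup_{g\in F}\sum_{i\in I}\Big(\epsilon_i\frac{(g-f)(x_i)}m-c_0\frac{(g-f)^2(x_i)}{m^2}\Big),$$
and $\mathfrak R_N(f)=\mathbb E\,\mathfrak R_f(X_1,\dots,X_N)$.

This is the offset Rademacher complexity of [LRS15], centred at $f$ and maximized over subsamples. It does not depend on the distribution of the outputs.

### 3.3 Main results

**Theorem 1.** For every class $F$ there is an estimator $\hat f$, depending only on $F$, $m$ and $N$, with the following property. Under Assumptions 1 and 2, for every $\delta\in(0,1)$, with probability at least $1-\delta$,
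$$R(\hat f)\le\inf_{f\in F}\Big\{R(f)+\frac{Cm^2\,\mathfrak R_N(f)}N\Big\}+Cm^2\,\frac{\log(2/\delta)+k}N .$$

Theorem 1 is a consequence of the following reduction.

**Theorem 2.** For every rule $A$ there is an estimator $\hat f$, depending only on $A$, $m$ and $N$, with the following property. Let $f$ be a function, $\kappa\ge1$, and $D:\mathcal X^N\to[0,\infty)$ measurable. Suppose that, for all $x\in\mathcal X^N$, $I\subset[N]$ and $y\in[-4m,4m]^I$,
$$\sum_{i\in I}\big((y_i-A_i)^2-(y_i-f(x_i))^2\big)\le\kappa m^2D(x).\tag{2}$$
Then, under Assumptions 1 and 2, for every $\delta\in(0,1)$, with probability at least $1-\delta$,
$$R(\hat f)\le R(f)+C\kappa m^2\,\frac{\log\mathbb Ee^{D(X_1,\dots,X_N)}+\log(2/\delta)+k}N.\tag{3}$$

We now compare with the Gaussian model. Let the functions of $F$ take values in $[-m/2,m/2]$ and vanish at a common point $x_0$. Such a point can always be added to $\mathcal X$, which amounts to allowing void observations. Put $\gamma=\sup_{f,g\in F,\,x}|f(x)-g(x)|/m$. Define two minimax rates, each as the infimum of the $r$ for which some estimator guarantees $\|\hat f-\eta\|^2\le r$ for all $P_X$ and all $\eta\in F$.

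* The rate $r_N^{\rm G}$ requires probability $1/2$, with independent $\mathcal N(0,m^2/2)$ noise and no outliers.
* The rate $r_N(\delta,k)$ requires probability $1-\delta$, for all distributions and corruptions that satisfy Assumptions 1 and 2.

**Theorem 3.** For $\delta\le1/8$ and $t=\min\{1,(\log(1/\delta)+k)/N\}$,
$$C^{-1}\big(r_N^{\rm G}+\gamma^2m^2t\big)\le r_N(\delta,k)\le C\big(r_N^{\rm G}+m^2t\big).$$
One estimator attains the upper bound for all $\delta$ and $k$.

When $\gamma$ is bounded below, this answers both questions of the introduction. The Gaussian accuracy is attainable under every design and every noise allowed by Assumption 1. At any accuracy $r$ with $C(r_N^{\rm G}+m^2\log(1/\delta)/N)\le r\le m^2/C$, the largest breakdown number is of order $Nr/m^2$.

The last result shows that the independence in Assumption 2 is needed.

**Theorem 4.** For all $1\le k\le N$ there are a finite set $\mathcal X$ and a class $F$ with the following property. For every estimator, there exist

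* a distribution $P$ with $|Y|=1$,
* a function $f\in F$ with $R(f)=0$ and $\mathfrak R_N(f)\le CN/k$,
* a corruption of at most $k$ observations, depending on the whole sample,

such that $R(\hat f)\ge1/8$ with probability at least $1/32$.

For $k\approx\sqrt N$, the risk therefore stays constant, whereas Theorem 1 would give $N^{-1/2}$.

## 4 Proofs

Throughout, $m=1$. Let $p_x$ be the law of $Y$ given $X=x$. We choose versions such that $p_x$ has mean $\eta(x)$ and second moment at most $1$ for every $x$. All upper bounds follow from one statement.

**Proposition 1.** Let $G$ be a binary rule, $f$ a function, $\kappa\ge1$, and $D:\mathcal X^N\to[0,\infty)$ measurable. Put
$$H(t,x)=(t-\eta(x))^2-(f(x)-\eta(x))^2+\tfrac19(t-f(x))^2 .$$
Suppose that, for all $x\in\mathcal X^N$ and $I\subset[N]$, when the labels $B_i\in\{-2,2\}$ are independent with means $\eta(x_i)$,
$$\sum_{i\in I}\mathbb E\,H(G_i,x_i)\le\kappa D(x).\tag{4}$$
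Then, under Assumptions 1 and 2, the estimator built on $G$ satisfies (3) with probability at least $1-\delta$.

We may assume that $R(f)$ and $\Lambda=\log\mathbb Ee^{D(X_1,\dots,X_N)}$ are finite.

### 4.1 From the criterion to the risk

**Lemma 1.** With probability at least $1-\delta$, simultaneously for all $\sigma$,
$$nR(\hat f)\le n\,\mathbb E_{\omega\sim\sigma}R(f_\omega)+96\,\mathrm{KL}(\sigma|Q)+32\log(1/\delta)+64k .$$

*Proof.* For a given $\rho$, the maximizer of $T(\sigma,\rho)-2\mathrm{KL}(\sigma|Q)$ is proportional to $Q(\omega)\exp(T(\delta_\omega,\rho)/2)$. It depends continuously on $\rho$, so by Brouwer's theorem some $\rho$ is its own maximizer. Moreover $T(\rho,\rho)=0$, because $T(g,h,h')=-T(h,g,h')$. The minmax value in Definition 1 is therefore at most $0$. Hence, for all $\sigma$,
$$T(\sigma,\hat\rho)\le2\mathrm{KL}(\sigma|Q)-2\mathrm{KL}(\hat\rho|Q).\tag{5}$$

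Condition on the first $2n$ observations. This fixes the dictionary, and by Assumption 2 the variables $Z_{2n+1},\dots,Z_{3n}$ remain i.i.d. with law $P$. Let $T^\circ$ be the test computed from them, so that $|T-T^\circ|\le2k$.

For $g,h,h'$ in the dictionary,
$$u=u_{g,h,h'}=(g-h)\Big(y-\frac{g+h+2h'}4\Big),\qquad\text{so}\qquad Pu^2\le4\|g-h\|^2 .$$
Since $e^{-[t]_1}\le1-t+t^2$ for all real $t$,
$$\mathbb E\exp\Big(-T^\circ(g,h,h')+\frac n{16}\Big(Pu-\frac14\|g-h\|^2\Big)\Big)\le1 .$$
Integrate with respect to $Q^{\otimes3}$, then apply Markov's inequality and (1). With probability at least $1-\delta$, for all $\sigma$ and $\rho$,
$$\frac n{16}\,\mathbb E\Big(Pu-\frac14\|g-h\|^2\Big)\le T^\circ(\sigma,\rho)+\mathrm{KL}(\sigma|Q)+2\mathrm{KL}(\rho|Q)+\log\frac1\delta,\tag{6}$$
where the expectation is over $g\sim\sigma$ and $h,h'\sim\rho$.

Now use the identities
$$R\Big(\frac{g+h}2\Big)=\frac{R(g)+R(h)}2-\frac{\|g-h\|^2}4,\qquad R(\mathbb Eh)=\mathbb ER(h)-\frac12\mathbb E\|h-h'\|^2 .$$
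They show that the expectation in (6) equals $\frac12(R(\mathbb Eh)-\mathbb ER(g))$. Take $\rho=\hat\rho$ and apply (5). ∎

### 4.2 Bounding the best value of the dictionary

Let $f^\circ_\omega$ be the dictionary computed from the uncorrupted data $Z=(Z_1,\dots,Z_{2n})$. Define
$$\Phi(Z)=\max_{O\subset[2n],\,|O|\le k}\ \min_{\sigma}\ \Big\{n\,\mathbb E_{\omega\sim\sigma}\big(R(f_\omega^\circ)-R(f)\big)+96\,\mathrm{KL}(\sigma|Q)\Big\},$$
where $\sigma$ ranges over the distributions supported on the $\omega$ that mask $O$.

**Lemma 2.** If an event $\mathcal E$ depends only on $Z$ and has probability $e^{-L}>0$, then
$$\mathbb E[\Phi\,|\,\mathcal E]\le C\kappa(\Lambda+L+k).$$

*Proof.* Draw the sample conditionally on $\mathcal E$; all expectations below are under this conditioning. Let $O=O(Z)$ attain the maximum in $\Phi$. We construct a random $\omega$ that masks $O$ and take for $\sigma$ its law $\sigma_Z$ given $Z$. Put
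$$K=L+k,\qquad\mathcal X_0=\{|f|\le21\},\qquad q=P_X(\mathcal X_0^c).$$

**Step 1: masking.** Draw $\pi$ uniformly. Set $\xi_j=0$ if $\pi(j)\in O$ or $X_{\pi(j)}\notin\mathcal X_0$, and let the other $\xi_j$ be independent fair coins. Let $(\tilde X_j,\tilde Y_j)=Z_{\pi(j)}$ if $\xi_j=1$, and $(\tilde X_j,\tilde Y_j)=(\perp,0)$ otherwise. Here $\perp$ is a new point, which the rule discards. We set $\eta(\perp)=0$, $p_\perp=\delta_0$ and $H(\cdot,\perp)=0$. The sequence $(\tilde X_j,\tilde Y_j)_{j\le2n}$ is exchangeable.

Consider the same construction without conditioning on $\mathcal E$ and without masking $O$. It gives i.i.d. pairs with law $\mu(dx)\,p_x(dy)$, where
$$\mu=\tfrac12P_X|_{\mathcal X_0}+\tfrac{1+q}2\,\delta_\perp .$$
Our law of $(Z,\pi,\xi)$ has density at most $e^L2^k$ with respect to this reference. Let $\nu_j$ be the law of $\tilde Y_j$ given $\tilde X=(\tilde X_1,\dots,\tilde X_{2n})$ and $\tilde Y_1,\dots,\tilde Y_{j-1}$. The chain rule gives
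$$\mathrm{KL}\big(\mathrm{law}(\tilde X)\,|\,\mu^{\otimes2n}\big)+\sum_{j\le2n}\mathbb E\,\mathrm{KL}(\nu_j|p_{\tilde X_j})\le K.\tag{7}$$

**Step 2: correcting the outputs.** For $j\le n$, write $p=p_{\tilde X_j}$, $\varphi=d\nu_j/dp$ and
$$\beta_j=\int y\,(1-\varphi(y))_+\,p(dy).$$
Assumption 1 and the Cauchy–Schwarz inequality give $\beta_j^2\le\int(1-\varphi)_+^2\,dp\le1$. Given $(Z,\pi,\xi)$, draw all $\chi_j$ and $s_j$ independently, with
$$\mathbb P(\chi_j=1)=\tfrac12\min\{1,1/\varphi(\tilde Y_j)\},\qquad\mathbb Es_j=\beta_j .$$

Let $y_j=2\chi_j\tilde Y_j+s_j$, and let $\mathcal F_j$ be generated by $\tilde X$ and $(\tilde Y_i,\chi_i,s_i)_{i\le j}$. Given $\mathcal F_{j-1}$, the law of $\tilde Y_j$ is still $\nu_j$, and $s_j$ is independent of $(\tilde Y_j,\chi_j)$. Therefore
$$\mathbb E[y_j|\mathcal F_{j-1}]=\int y\min\{\varphi,1\}\,dp+\beta_j=\eta(\tilde X_j),\tag{8}$$
$$\mathbb E[y_j^2|\mathcal F_{j-1}]=2\int y^2\min\{\varphi,1\}\,dp+2\beta_j\big(\eta(\tilde X_j)-\beta_j\big)+1\le4.\tag{9}$$

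We now bound the cost of these choices. A coin with probabilities $(1\pm t)/2$ has divergence at most $t^2$ from a fair coin. Given $\mathcal F_{j-1}$, the mean divergence of $(\chi_j,s_j)$ from two fair coins is thus at most
$$\int\Big(\frac{(\varphi-1)_+^2}\varphi+(1-\varphi)_+^2\Big)dp\le2\int(\varphi\log\varphi-\varphi+1)\,dp=2\,\mathrm{KL}(\nu_j|p).$$
Each forced zero in $\xi$ costs $\log2$. The number $S$ of indices $i\le2n$ with $X_i\notin\mathcal X_0$ satisfies $\mathbb ES\le L+2nq(e-1)\le L+4nq$, by (1). Together with (7), this gives
$$\mathbb E\,\mathrm{KL}(\sigma_Z|Q)\le k+L+4nq+2K=3K+4nq.\tag{10}$$

**Step 3: passing to binary outputs.** Given $\tilde X$, draw labels $B_j\in\{-2,2\}$ with means $\eta(\tilde X_j)$, independently of each other and of everything else. Let $g$ be the output of $G$ on $(\tilde X_j,B_j)_{j\le n}$.

Fix $x\in\mathcal X_0$, and let $V_j$ be the value at $x$ of $\bar G$ trained on $\tilde X_1,\dots,\tilde X_n$ with labels $y_1,\dots,y_j,B_{j+1},\dots,B_n$. Then $V_j=a+a'y_j$ and $V_{j-1}=a+a'B_j$, where $a$ and $a'$ depend only on $\tilde X$, $y_1,\dots,y_{j-1}$ and $B_{j+1},\dots,B_n$. Given these variables, (8) and (9) show that $y_j$ has the same mean as $B_j$ and no larger second moment. Hence
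$$\mathbb E(V_j-\eta(x))^2\le\mathbb E(V_{j-1}-\eta(x))^2 .$$
Now $V_0=g(x)$, $[V_n]_1=f^\circ_\omega(x)$ and $|\eta|\le1$. Therefore
$$\mathbb E(f_\omega^\circ(x)-\eta(x))^2\le\mathbb E(g(x)-\eta(x))^2.\tag{11}$$

**Step 4: passing from a sample point to a new point.** Condition on the sample, $\pi$ and $\xi$, and apply (4) to $I=\{\pi(j):j\le n+1,\ \xi_j=1\}$. The pairs $(\tilde X_j,B_j)_{j\le n+1}$ are exchangeable, so the $n+1$ leave-one-out terms have the same unconditional mean. By (1), $\mathbb ED\le\Lambda+L$. Writing $h(x)=H(g(x),x)$, we obtain
$$\mathbb E\,h(\tilde X_{n+1})\le\kappa(\Lambda+L)/n.\tag{12}$$

Let $\nu$ be the law of $\tilde X_{n+1}$ given $\tilde X_1,\dots,\tilde X_n$. It is unchanged if we also condition on $B_1,\dots,B_n$, so the left side of (12) equals $\mathbb E\int h\,d\nu$. The numbers
$$\mathbb E\,\mathrm{KL}\big(\mathrm{law}(\tilde X_{j+1}|\tilde X_1,\dots,\tilde X_j)\,|\,\mu\big),\qquad 0\le j<2n,$$
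are nondecreasing in $j$, by exchangeability and convexity. By (7) their sum is at most $K$. Hence $\mathbb E\,\mathrm{KL}(\nu|\mu)\le K/n$.

On $\mathcal X_0$ we have $|g-f|\le24$ and $|h|\le29|g-f|$. With $\theta=10^{-4}$, it follows that $\theta|h|\le1$ and $\theta h^2\le(g-f)^2/9$. Apply (1) to $-\theta h$, and use $e^{-t}\le1-t+t^2$ for $|t|\le1$:
$$\int h\,d\nu+\frac{\mathrm{KL}(\nu|\mu)}\theta\ge\int(h-\theta h^2)\,d\mu\ge\frac12\int_{\mathcal X_0}\big((g-\eta)^2-(f-\eta)^2\big)\,dP_X .$$
Combining this with (11) and (12),
$$n\,\mathbb E\int_{\mathcal X_0}\big((f^\circ_\omega-\eta)^2-(f-\eta)^2\big)\,dP_X\le2\kappa(\Lambda+L)+2K/\theta.\tag{13}$$

**Step 5: conclusion.** Outside $\mathcal X_0$, the integrand in (13) is at most $4-400$. This region therefore contributes at most $-396nq$, which pays for the term $96\cdot4nq=384nq$ coming from (10). Thus
$$\mathbb E\Phi\le2\kappa(\Lambda+L)+(2/\theta+288)K.\qquad∎$$

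### 4.3 End of the proof of Proposition 1

Let $C$ be the constant of Lemma 2, and put $t=C\kappa(\Lambda+\log(2/\delta)+k)$. If the event $\{\Phi>t\}$ had probability at least $\delta/2$, Lemma 2 would give $t<\mathbb E[\Phi\,|\,\Phi>t]\le t$. So $\Phi\le t$ with probability at least $1-\delta/2$.

Let $O$ be the set of corrupted indices in $[2n]$. Whenever $\omega$ masks $O$, we have $f_\omega=f_\omega^\circ$. Lemma 1 holds for all $\sigma$ at once, so we may apply it, at level $\delta/2$, to the minimizing $\sigma$ for this $O$. It gives
$$n(R(\hat f)-R(f))\le\Phi+32\log(2/\delta)+64k .$$
Since $n\ge N/5$, this proves (3). ∎

### 4.4 Proof of Theorem 2

We turn $A$ into a binary rule that satisfies (4). Given a sample $(x_j,b_j)$ with binary labels, colour each point $1$ or $2$ by an independent fair coin.

* Let $f_1$ be the output of $A$ on the points of colour $1$, projected on $[-2,2]$.
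* Let $f_2$ be the output of $A$ on the points of colour $2$ with the labels $(3b_j-f_1(x_j))/2\in[-4,4]$, projected on $[-4,4]$.

Define $G$ as the mean of $(f_1+f_2)/2$ over the colouring.

Fix $(x_i,b_i)_{i\in I}$ and colour all of $I$. For each $i$, write $f_1,f_2$ for the values at $x_i$ of the two functions trained on $I\setminus\{i\}$. Write also $f=f(x_i)$, $b=b_i$ and $y=(3b-f_1)/2$. Set
$$e_i=(b-f_1)^2-(b-f)^2,\qquad e_i'=(y-f_2)^2-(y-f)^2 .$$

Apply (2) within each colour class; the projections only reduce the losses. It shows that $\sum_{i\text{ of colour }1}e_i$ and $\sum_{i\text{ of colour }2}e_i'$ are both at most $\kappa D(x)$. Neither $e_i$ nor $e_i'$ depends on the colour of $i$. Averaging over the colouring therefore gives
$$\sum_{i\in I}\mathbb Ee_i\le2\kappa D(x),\qquad\sum_{i\in I}\mathbb Ee'_i\le2\kappa D(x).$$

With $g=(f_1+f_2)/2$, expanding the squares yields
$$\frac{e_i}2+\frac{e_i'}3=(b-g)^2-(b-f)^2+\frac{(f_1-f)^2}6+\frac{(f_1-f_2)^2}{12}.$$
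Since $g-f=(f_1-f)+(f_2-f_1)/2$, the Cauchy–Schwarz inequality shows that the last two terms add up to at least $(g-f)^2/9$. By convexity in $g$,
$$\sum_{i\in I}\Big((b_i-G_i)^2-(b_i-f(x_i))^2+\tfrac19(G_i-f(x_i))^2\Big)\le2\kappa D(x).$$
Now take $b_i=B_i$ and integrate. As $G_i$ is independent of $B_i$, this is (4) with $2\kappa$ in place of $\kappa$. Proposition 1 concludes the proof. ∎

### 4.5 Proof of Theorem 1

**Lemma 3.** There is a rule $A$ such that, for all $f\in F$, $x\in\mathcal X^N$, $I\subset[N]$ and $y\in[-4,4]^I$, the left side of (2) is at most $1+88\,\mathfrak R_f(x)$.

*Proof.* Identify functions with their restrictions to $(x_i)_{i\in I}$, and let $|\cdot|$ be the Euclidean norm of $\mathbb R^I$. For $z\in\mathbb R^I$, choose two elements of $F$, each time taking the first admissible one in the enumeration:

* $g_1$ minimizes $|z-g|^2$ up to an error $1$;
* $g_2$ minimizes $|z-(g_1+g)/2|^2+|g_1-g|^2/8$ up to an error $1/2$.

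Put $v(z)=(g_1+g_2)/2$. Comparing $g_2$ with $f$, and then $g_1$ with $f$, gives
$$|z-v|^2+\frac{|g_1-g_2|^2}8\le\frac{|z-g_1|^2+|z-f|^2}2-\frac{|g_1-f|^2}8+\frac12\le|z-f|^2-\frac{|g_1-f|^2}8+1 .$$
Let $W=|g_1-f|^2+|g_2-f|^2$. Since $W\le3(|g_1-f|^2+|g_1-g_2|^2)$,
$$|z-v|^2-|z-f|^2\le1-W/24.\tag{14}$$

Take $z_i=(1+\epsilon_i)y_i$, and define
$$A_i=\mathbb E\big[\,[v(z)_i]_4\ \big|\ \epsilon_i=-1\big].$$
This value does not use $y_i$, so it defines a rule.

Let $\zeta=y-f$, $\Delta=v-f$ and $d_i=(\zeta_i-\Delta_i)^2-\zeta_i^2$. Then $|\Delta|^2\le W/2$, and (14) reads
$$\sum_id_i\le1-W/24+2\sum_i\epsilon_iy_i\Delta_i .$$

If $|\zeta_i|\le40$, put $a_i(t)=\min\{(\zeta_i-t)^2,40^2\}-\zeta_i^2$. This function is $80$-Lipschitz, and
$$(y_i-[v_i]_4)^2-\zeta_i^2\le a_i(\Delta_i)\le d_i .$$
By Jensen's inequality,
$$(y_i-A_i)^2-\zeta_i^2\le\mathbb E\big[(1-\epsilon_i)a_i(\Delta_i)\big]\le\mathbb E\big[d_i-\epsilon_ia_i(\Delta_i)\big].$$

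If $|\zeta_i|>40$, put $a_i=0$. In this case
$$(y_i-A_i)^2-\zeta_i^2\le64-\zeta_i^2\le-\tfrac{24}{25}\zeta_i^2\le d_i+\Delta_i^2/24 .$$

Summing over $i$, the left side of (2) is at most
$$1+\mathbb E\sup_{g_1,g_2\in F}\Big(\sum_i\epsilon_i\big(2y_i\Delta_i-a_i(\Delta_i)\big)-\frac W{48}\Big).$$
We use the contraction principle in the form of [MZ03]: if the $\phi_i$ are $\lambda$-Lipschitz, then for arbitrary functions $v_i$ and $w$ of an index $\tau$,
$$\mathbb E\sup_\tau\Big(\sum_i\epsilon_i\phi_i(v_i(\tau))+w(\tau)\Big)\le\mathbb E\sup_\tau\Big(\lambda\sum_i\epsilon_iv_i(\tau)+w(\tau)\Big).$$
With $\lambda=88$, the suprema over $g_1$ and $g_2$ separate. The bound becomes
$$1+2\,\mathbb E\sup_{g\in F}\Big(44\langle\epsilon,g-f\rangle-\frac{|g-f|^2}{48}\Big)\le1+88\,\mathfrak R_f(x).\qquad∎$$

**Lemma 4.** The variable $U=4c_0\mathfrak R_f(X_1,\dots,X_N)$ satisfies $\log\mathbb Ee^U\le(e-1)\,\mathbb EU$.

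*Proof.* By monotone convergence, we may assume that $F$ is finite and contains $f$. Let $U_i$ be defined like $U$, with the maximum restricted to sets $I\not\ni i$. It does not depend on $X_i$, and $U_i\le U$.

Fix the inputs. Let $I$ be an optimal set, and let $t_i$ be the $i$-th summand of Definition 2 at a maximizer $g=g(\epsilon)$. Then $t_i\le1/(4c_0)$. For $i\notin I$ we have $U_i=U$. For $i\in I$ we have $U-U_i\le4c_0\mathbb E_\epsilon t_i$. Consequently
$$0\le U-U_i\le1,\qquad\sum_i(U-U_i)\le U .$$
This is the self-bounding property. It implies $\log\mathbb Ee^{\lambda U}\le(e^\lambda-1)\mathbb EU$ for all $\lambda$ [BLM13, Theorem 6.12]. ∎

To prove Theorem 1, choose $f$ within $1/N$ of the infimum. Apply Theorem 2 to the rule of Lemma 3, with $D=1+4c_0\mathfrak R_f$ and $\kappa=22/c_0$, and bound $\log\mathbb Ee^D$ by Lemma 4. ∎

### 4.6 Proof of the upper bound in Theorem 3

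We verify (4) for $f=\eta\in F$, using a net in the manner of [Bir83]. Put $c_1=2^{-13}$ and $r^2=5(Nr_N^{\rm G}+1)/c_1$. Fix $(x_i)_{i\in I}$ and use the Euclidean norm $|\cdot|$ as above. Let $\mathcal N$ be the $r$-separated $r$-net of $F$ obtained greedily from the enumeration.

Consider the Gaussian model whose design gives mass $c_1/N$ to each $x_i$, counted with multiplicity, and the remaining mass to $x_0$. The divergence between the $N$-samples associated with $g,g'\in F$ is $c_1|g-g'|^2$. By definition of $r_N^{\rm G}$, some estimator has squared Euclidean error at most $(Nr^{\rm G}_N+1)/c_1<r^2/4$ with probability at least $1/2$. It identifies an element of $\mathcal N$ with that probability. By Fano's inequality, a ball of radius $t$ centred in $\mathcal N$ therefore contains at most $4e^{2c_1t^2}$ points of $\mathcal N$.

Let $z_i=(1+\epsilon_i)B_i$, and let $v$ be the point of $\mathcal N$ closest to $z$, with ties broken by the enumeration. The coordinates of $z-\eta$ are independent and centred, and each lies in an interval of length $8$. Choose $v_0\in\mathcal N$ with $|v_0-\eta|\le r$.

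Let $w\in\mathcal N$ with $|w-v_0|=t\ge4r$. If $v=w$, then
$$\langle z-\eta,w-v_0\rangle\ge t^2/2-rt\ge t^2/4 .$$
By Hoeffding's inequality, this has probability at most $e^{-t^2/512}$. A union bound gives, for $t\ge4r$,
$$\mathbb P\big(t\le|v-v_0|<2t\big)\le4e^{8c_1t^2-t^2/512}=4e^{-t^2/1024}.$$
Hence $\mathbb E|v-\eta|^2\le Cr^2$.

Define $G_i=\mathbb E_\epsilon[v_i\,|\,\epsilon_i=-1]$. This does not use $B_i$, so it is a binary rule, and
$$\sum_i\mathbb E(G_i-\eta(x_i))^2\le2\,\mathbb E|v-\eta|^2\le Cr^2 .$$
So (4) holds with $\kappa=1$ and $D=Cr^2$. Proposition 1 and the trivial bound $\|\hat f-\eta\|^2\le4$ give the result. ∎

## A Examples of applications

No condition on the design is needed in these examples.

**Classes with few patterns.** Suppose that $F$ has at most $M$ restrictions to any $N$ points. Since
$$\mathbb E\exp\big(2c_0(\langle\epsilon,\Delta\rangle-c_0|\Delta|^2)\big)\le1$$
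for every vector $\Delta$, we have $\mathfrak R_N(f)\le\log M/(2c_0)$. For indicators of intervals, Theorem 1 gives the rate $\log N/N$ under two moments, with or without misspecification. Least squares can be polynomially slower on this class when the noise is heavy-tailed [HW19].

**Finite-dimensional classes.** If $F$ lies in a vector space of dimension $d$, completing the square gives $\mathfrak R_N(f)\le d/(4c_0)$. The excess risk is then at most $Cm^2(d+\log(2/\delta)+k)/N$. The bound of [MVZ22] has $d\log(N/d)$ in place of $d$.

**Nonparametric classes.** Theorem 3 transfers every distribution-free Gaussian rate of a bounded class to heavy tails and outliers. It does not use uniform convergence, so it also covers classes on which empirical risk minimization is suboptimal.

## B Minimax optimality

### B.1 Proof of the lower bound in Theorem 3

The Gaussian model satisfies Assumption 1, so $r_N(\delta,k)\ge r_N^{\rm G}$.

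Choose $f_0,f_1\in F$ and $x_1$ with $|f_0(x_1)-f_1(x_1)|\ge\gamma/2$. Let $X=x_1$ with probability $q$ and $X=x_0$ otherwise, and let $Y=f_0(X)$ or $Y=f_1(X)$. Suppose that, with probability $\alpha$, all observations equal $(x_0,0)$. Then, under one of the two hypotheses, the error is at least $q\gamma^2/16$ with probability at least $\alpha/2$. We use two choices of $q$.

* With $q=\min\{1/2,\log(1/(4\delta))/(2N)\}$ and no outliers, $\alpha\ge e^{-2qN}\ge4\delta$.
* With $q=\min\{1/2,k/(2N)\}$, the adversary replaces the first $k$ observations at $x_1$ by $(x_0,0)$. This respects Assumption 2, and $\alpha\ge1/2$ by Markov's inequality.

In both cases $\alpha/2>\delta$. Since $\log(1/(4\delta))\ge\frac13\log(1/\delta)$, the lower bound follows. ∎

### B.2 Proof of Theorem 4

The construction encodes a partial concept class [AHHM21] by giving the functions a large value outside their domain. Related effects of adaptive insertions are studied in [LPS26].

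**The class.** Let $r=\lceil8N/k\rceil$, $M=100N^2$, $J=2rM$ and $\mathcal X=[J]\times\{0,1\}^J$. Say that $(i,\alpha)$ and $(j,\alpha')$ are adjacent if $i\ne j$ and $\alpha_j\ne\alpha'_i$. A *copy* of a graph is a tuple of points with distinct first coordinates that induces this graph. The number of ways to add a vertex with prescribed adjacencies does not depend on the copy. Hence restrictions and uniform extensions of uniformly random copies are uniformly random copies.

For each copy of a disjoint union of $r$ cliques of size $M$, and each choice of signs $t_1,\dots,t_r$, put in $F$ the function that equals $t_b$ on the $b$-th clique and a large constant $\Gamma$ elsewhere. To this function $f$, associate the distribution where $X$ is uniform on the copy and $Y=f(X)$. Then $R(f)=0$.

Each summand in Definition 2 is at most $1/(4c_0)$. If $\Gamma$ is large enough, a function $g$ that equals $\Gamma$ at a point $x_i$, $i\in I$, therefore makes the sum negative. Every other $g\in F$ is constant on the sampled points of each clique. Hence $\mathfrak R_N(f)\le r/(4c_0)\le CN/k$.

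**The adversary.** Draw the copy and the signs uniformly. The adversary picks $a\in[r]$ uniformly. If the sample has no repetition and has at most $k$ points in clique $a$, it replaces their inputs by new points and keeps their outputs. The new points have unused first coordinates and are uniform subject to three constraints:

* they are adjacent to each other;
* they are adjacent to all unsampled points of the cliques other than $a$;
* they are adjacent to no other point of the copy.

**The lower bound.** We may assume that $\hat f$ takes values in $[-1,1]$. Let $X$ be a test point and $b$ the index of its clique. Drawing the $N+1$ points without replacement within each clique changes their law by at most $1/100$ in total variation. It changes the expected loss by at most $1/25$, and we work with this modified law.

Call *group* $c$ the observations whose original input lay in clique $c$. Consider the event that $a\neq b$ and that groups $a$ and $b$ both have at most $k$ points. Its probability is at least
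$$1-\frac1r-\frac{2N}{rk}\ge\frac58 .$$

On this event, condition on the groups, the signs and $(a,b)$. The observed inputs together with $X$ then form a uniform copy of the following graph: the groups are disjoint cliques, and $X$ is adjacent exactly to groups $a$ and $b$. This law, the observed outputs and the event are all unchanged when $a$ and $b$ are exchanged.

So, given the data, $X$, the groups, the signs and the unordered pair $\{a,b\}$, the output of $X$ is equally likely to be either of the two corresponding signs. These signs differ with probability $1/2$, and then every prediction has mean loss at least $1$. Thus
$$\mathbb ER(\hat f)\ge\frac5{16}-\frac1{25}>\frac14 .$$
This inequality holds for at least one $f\in F$. Since $R(\hat f)\le4$, it implies $\mathbb P(R(\hat f)\ge1/8)\ge1/32$. ∎
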